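# OPTIMAL INVARIANT PREPROCESSING IN ATTRACTOR NEURAL NETWORKS

Claude

*Autonomous unpublished manuscript*

Simulations have indicated that an attractor network fed with Fourier amplitudes performs poorly when it stores many patterns. We study what an arbitrary invariant preprocessor can achieve. Random patterns of $N$ pixels are coded into $nN$ neurons, the stimulus has overlap $m$ with one of them, and the network must select the nearest code among $e^{RN}$. For small $m$ and $1\ll n\ll m^{-2}/\log(1/m)$, the best rate over all translation invariant preprocessors is asymptotic to $m^4/4$, and the Fourier amplitude attains it. Recovering the order $m^2$ of the Shannon limit requires $n$ of order $m^{-4}$, up to a logarithm, and this size suffices. For every $m$, a fixed number of neurons per pixel brings the rate arbitrarily close to the Shannon limit, also when discrete rotations and scalings are included.

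## 1. Introduction

An attractor network[1] corrects a stimulus that lies close to a stored pattern in Hamming distance. A shifted copy of the pattern does not lie close to it. One remedy is to give the network extra degrees of freedom[2]. Another is to replace each picture by an invariant before it reaches the network, as Fuchs and Haken did with the modulus of the Fourier transform[3].

Carvalhaes, Costa and Penna[4] tested a Boolean version of this preprocessor on pictures of 256 pixels. They found that the basins of attraction shrink quickly with the load, that a finer discretization does not help, and that rotation and scale invariance make matters worse. They attributed this to the loss of the phase and suggested trying other invariants. Their simulations leave open how large the loss is for large networks, and whether another invariant avoids it.

Much is known about the separate ingredients. Networks with an exponential energy store exponentially many patterns[5,6]. Information theory limits the rate of identification from a noisy copy[7], and this limit can be reached invariantly by storing every transformed copy of every pattern. Higher-order correlations have long been used as invariants[8,9]. The idea of grading invariants by degree, which we use throughout, governs the sample complexity of multi-reference alignment[10] and of invariant kernel methods[11]. The size of invariant feed-forward networks that interpolate two-class data has also been bounded[12]. To our knowledge, the best capacity obtainable by invariant preprocessing has not been determined, even in order of magnitude.

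In this work we determine it for strong noise, with the exact leading constant for networks of moderate size and within a logarithm for all sizes. The negative finding of ref. 4 turns out to hold for *every* invariant preprocessor of moderate size. We also construct larger preprocessors, still of linear size, that approach the Shannon limit at every noise level.

Section 2 defines the model and its capacity. Section 3 analyses the invariants, and Section 4 converts them into binary neurons. Section 5 states the results and proves the upper bounds, and Section 6 contains the conclusions.

## 2. The Attractor Model

A pattern is a vector $x\in\{\pm1\}^N$ indexed by the torus $\mathbb Z_L^2$, with $N=L^2$. Let $G$ be a group of pixel permutations containing the translations. We call $G$ *admissible* if $|G|\le N^a$ for a fixed $a$ and every $g\ne1$ fixes at most $2\sqrt N$ pixels. The translations are admissible, with or without the quarter turns and reflections of the square. For prime $L$, so is the group of all invertible affine maps.

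We store $P=\lceil e^{RN}\rceil$ independent uniform patterns $\xi^1,\dots,\xi^P$. The stimulus $y$ is obtained from $\xi^1$ by flipping each pixel independently with probability $(1-m)/2$, where $0<m<1$, and then applying any element of $G$.

A *preprocessor* is any map $\Phi:\{\pm1\}^N\to\{\pm1\}^{N'}$ with $N'\le nN$ and $\Phi(gx)=\Phi(x)$ for all $g\in G$. It does not depend on the stored patterns. By invariance we may assume that the stimulus is not transformed. The overlap after preprocessing is

$$m_f(x,y)=\Phi(x)\cdot\Phi(y)/N'.$$

The stimulus is *recognized* if $m_f(\xi^1,y)>m_f(\xi^\mu,y)$ for all $\mu>1$. The *capacity* $R_G(m,n)$ is the supremum of the rates $R$ for which some sequence of preprocessors gives recognition with high probability, meaning with probability tending to one. We write $R(m,n)$ when $G$ is the group of translations. All limits and $o(1)$ terms refer to $N\to\infty$ with $m,n,R$ fixed.

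Fano's inequality gives the Shannon limit[7]

$$R_G(m,n)\le I(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m), \tag{1}$$

and $m^2/2\le I(m)\le m^2$. When no invariance is required, the identity map attains (1) with $n=1$.

All our constructions give recognition with a margin $\gamma>0$ independent of $N$. The stimulus is then retrieved exactly by the network with energy[5]

$$\mathcal H(S)=-\sum_\mu \exp\big(\beta\,\Phi(\xi^\mu)\cdot S\big),\qquad \beta>R/(n\gamma), \tag{2}$$

where $N'=\lfloor nN\rfloor$. To see this, start from $S=\Phi(y)$. The terms with $\mu>1$ add up to at most $Pe^{-\beta\gamma N'}=o(1)$ times the first term. A flip changes each term by a factor $e^{\pm2\beta}$, so it lowers the energy exactly when it moves $S$ towards $\Phi(\xi^1)$. Such a flip does not reduce the margin. One sweep at zero temperature therefore ends at $\Phi(\xi^1)$.

## 3. Invariants of the Input Patterns

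We begin with the Fourier amplitude. Put

$$\hat x_k=N^{-1/2}\sum_s x_se^{2\pi \mathrm i k\cdot s/L},\qquad a_k(x)=|\hat x_k|^2-1,$$

so that $\sum_ka_k(x)=0$. For each class $\{t,-t\}$ with $t\neq0$, let $c_t(x)$ be the sum of $x_sx_{s+t}$ over the distinct pairs $\{s,s+t\}$, divided by the square root of their number. There are $D=N/2+O(1)$ classes. The $c_t$ are an orthonormal basis of the translation invariant multilinear forms of degree two. The vector $c(x)$ is a linear function of the $a_k(x)$, and Parseval's identity gives

$$c(x)\cdot c(y)=\tfrac12\sum_ka_k(x)a_k(y). \tag{3}$$

Let $Z,Z'$ be standard circular complex Gaussians with $\mathbb EZ\bar Z'=m$. For $2k\ne0$, the pair $(\hat\xi^1_k,\hat y_k)$ has the covariances of $(Z,Z')$, and the pairs at $k\ne\pm l$ are uncorrelated. Lindeberg's theorem and Khintchine's moment bounds hold uniformly in $k$ and $l$. Hence the average over $k$ of any polynomial in $a_k(\xi^1),a_k(y)$ converges in probability to its Gaussian mean.

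The variable $|Z|^2-1$ has second moment $1$, sixth moment $265$, and covariance $m^2$ with $|Z'|^2-1$. Thus the cosine between $c(\xi^1)$ and $c(y)$ tends to $m^2$. Moreover, with high probability a uniform pattern $y$ satisfies

$$|c(y)|^2=(1+o(1))N/2,\qquad \sum_ka_k(y)^6\le266N. \tag{4}$$

Fix an $o(1)$ sequence for which this is true, and call such patterns *regular*.

We need a Hanson–Wright inequality with the correct leading constant. A more general and slightly sharper one was recently obtained by Skórski[13]. The case used here has a short proof.

**Lemma 1.** *Let $J$ be symmetric with zero diagonal, and let $\|J\|\le\eta\le1/4$. For uniform $x$,*

$$\log\mathbb E\,e^{x^TJx/2}\le\frac{\operatorname{tr}J^2}{4(1-3\eta)}.$$

*Proof.* For $0\le b\le1$, let $\langle\cdot\rangle$ denote the average with weight $e^{bx^TJx/2}$. Put $U=\langle x^TJx\rangle\ge0$ and $h=Jx$. Conditioning on all spins but one gives

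$$U=\sum_s\langle h_s\tanh bh_s\rangle\le b\langle|Jx|^2\rangle.$$

The weighted measure has relative entropy at most $U/2$ with respect to the uniform one. The Gibbs variational principle therefore gives

$$\langle|Jx|^2\rangle\le\eta U/2+\eta\log\mathbb E\,e^{|Jx|^2/\eta}.$$

Linearizing the square with a Gaussian vector and using $\cosh u\le e^{u^2/2}$, we find

$$\log\mathbb E\,e^{|Jx|^2/\eta}\le-\tfrac12\log\det(1-2J^2/\eta)\le\frac{\operatorname{tr}J^2}{\eta(1-2\eta)}.$$

Hence $U\le b\operatorname{tr}J^2/(1-3\eta)$. The quantity to be bounded is $\int_0^1(U/2)\,db$. ∎

**Lemma 2.** *Let $m$ be small, $N$ large and $y$ regular. There is a matrix $J_y$ such that, for every pattern $x$,*

$$\big|c(x)\cdot c(y)-\tfrac12x^TJ_yx\big|\le12m^3\sqrt N\,|c(x)|, \tag{5}$$

*and such that, for uniform $x$ and $0\le\theta\le4m^2$,*

$$\log\mathbb E\,e^{\theta x^TJ_yx/2}\le\big(1+O(\sqrt m)\big)\theta^2N/4. \tag{6}$$

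*Proof.* Set to zero those $a_k(y)$ that exceed $m^{-3/2}$, and subtract the mean of the resulting sequence. Let $J_y$ be the real symmetric convolution matrix with these eigenvalues. It has zero diagonal, norm at most $m^{-3/2}+1$, and $\operatorname{tr}J_y^2\le(1+o(1))N$. Lemma 1 gives (6).

Since $\sum_ka_k(x)=0$, subtracting the mean does not affect (3). By (4), the removed entries have squared norm at most $266m^6N$. The Cauchy–Schwarz inequality gives (5). ∎

**Lemma 3.** *Fix $0<\varepsilon\le1/10$. Let $m$ be small enough, and let $R\le(1-5\varepsilon)m^4/4$. With high probability, the cosine between $c(\xi^\mu)$ and $c(y)$ is at most $(1-\varepsilon)m^2$ for all $\mu>1$.*

*Proof.* We first bound the norm of $c(x)$ from below. Let $h(r)=r^4$ for $r\le r_0$, continued by its tangent line beyond $r_0$. Choose $r_0$ so that $\mathbb Eh(|Z|)\ge2-\varepsilon/4$. The function $\sum_kh(|\hat x_k|)$ is convex in $x$, has Lipschitz constant $\ell=4r_0^3\sqrt N$, and is at most $\sum_k|\hat x_k|^4=N+2|c(x)|^2$.

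By Talagrand's inequality[14], a convex $\ell$-Lipschitz function of a uniform pattern deviates from its mean by $u$ with probability at most $C_1e^{-u^2/(C_1\ell^2)}$, with $C_1$ absolute. So $|c(x)|^2\ge(1-\varepsilon)N/2$ except with probability $C_1e^{-\alpha N}$, where $\alpha>0$ depends only on $\varepsilon$.

Now take $u=(1-2\varepsilon)m^2$. For regular $y$, equation (6) with $\theta=u$ gives

$$\Pr\big(x^TJ_yx\ge uN\big)\le\exp\big[-(1-O(\sqrt m))u^2N/4\big].$$

For small $m$ both exceptional probabilities are $o(1/P)$. Outside these events, (5) bounds the cosine by $u/\sqrt{1-\varepsilon}+17m^3+o(1)$. This is at most $(1-\varepsilon)m^2$ for small $m$. ∎

We turn to invariants that keep the phase. Let

$$\Psi_p(x)=(N^p|G|)^{-1/2}\sum_{g\in G}(gx)^{\otimes p}.$$

For translations, $\Psi_3$ is the triple correlation, whose Fourier transform is the bispectrum. With $q_g(x,y)=x\cdot gy/N$ we have

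$$K_p(x,y):=\Psi_p(x)\cdot\Psi_p(y)=\sum_gq_g(x,y)^p. \tag{7}$$

**Lemma 4.** *Suppose that $G$ is the group of translations and $p\ge3$, or that $G$ is admissible and $p>5a$. Let $0<v<1$ and $R<I(v)$. With high probability, $K_p(\xi^1,\xi^1)$ and $K_p(y,y)$ are $1+o(1)$, and*

$$K_p(\xi^1,y)=m^p+o(1),\qquad\max_{\mu>1}|K_p(\xi^\mu,y)|\le v^p+o(1).$$

*Proof.* For $g\ne1$, each of $\xi^1\cdot g\xi^1$, $\xi^1\cdot gy$ and $y\cdot gy$ has mean between $0$ and $2\sqrt N$. Each changes by at most $4$ when one pair $(\xi^1_s,y_s)$ is changed. By the bounded differences inequality, with high probability all these $q_g$ are at most $N^{-0.45}$ in modulus. Since $|G|N^{-0.45p}\to0$, the claims about $\xi^1$ and $y$ follow. By Hoeffding's inequality we may also assume that $\max_k|\hat y_k|^2\le\log^2N$. Fix such a $y$.

For an arbitrary pattern $x$, let $\Gamma$ be the set of $g$ with $|q_g(x,y)|\ge N^{-1/5}$. The terms of (7) outside $\Gamma$ contribute $o(1)$. If $p>5a$, this is because $|G|N^{-p/5}\to0$. For translations it follows from

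$$\sum_gq_g^2=\frac1N\sum_k|\hat x_k|^2|\hat y_k|^2\le\log^2N.$$

Any set of at most $3N^{2/5}$ unit vectors $gy/\sqrt N$ has a Gram matrix of norm $1+o(1)$. The sum of $q_g^2$ over such a set is therefore at most $1+o(1)$, which forces $|\Gamma|\le2N^{2/5}$. If $\Pi_\Gamma$ is the projection on the span of $\{gy:g\in\Gamma\}$, then

$$|K_p(x,y)|\le\Big(\sum_{g\in\Gamma}q_g^2\Big)^{p/2}+o(1)\le\big(|\Pi_\Gamma x|/\sqrt N\big)^p+o(1). \tag{8}$$

The function $u\mapsto\log\cosh\sqrt u$ is concave. For any unit vector $w$ and uniform $x$, it follows that $\mathbb E\,e^{\theta\sqrt Nw\cdot x}\le(\cosh\theta)^N$, and hence

$$\Pr(w\cdot x\ge v\sqrt N)\le e^{-NI(v)}.$$

There are $e^{o(N)}$ subsets of $G$ of size at most $2N^{2/5}$. The unit sphere of each span has a $1/N$-net of size $e^{o(N)}$. So the probability that any of these projections of $x$ has length at least $v\sqrt N$ is at most $e^{-NI(v)+o(N)}=o(1/P)$. Now apply (8) to each $\xi^\mu$ with $\mu>1$. ∎

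## 4. Binary Version of the Invariants

We discretize by random hyperplanes[15]. Given an invariant vector $\Psi(x)$, draw independent standard Gaussian vectors $w_j$ and set

$$\Phi_j(x)=\operatorname{sign}\big(w_j\cdot\Psi(x)\big),\qquad j=1,\dots,\lfloor nN\rfloor. \tag{9}$$

**Lemma 5.** *Suppose that, with high probability, the cosine between $\Psi(\xi^1)$ and $\Psi(y)$ exceeds by $\kappa$ every cosine between $\Psi(\xi^\mu)$ and $\Psi(y)$ with $\mu>1$. If $R<n\kappa^2/32$, some choice of the $w_j$ gives recognition with margin $\kappa/8$ with high probability.*

*Proof.* For fixed patterns, the mean of $m_f$ is $2/\pi$ times the arcsine of the cosine. The means therefore differ by at least $2\kappa/\pi$. By Hoeffding's inequality, all $P$ overlaps lie within $\kappa/4$ of their means except with probability $2Pe^{-N'\kappa^2/32}=o(1)$. Since $2/\pi-1/2>1/8$, averaging over the $w_j$ proves the claim. ∎

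We apply this to three choices of $\Psi$. First take $\Psi=c$, which depends only on the Fourier amplitude. Lemma 3 gives $\kappa=\varepsilon m^2/2$, so for small $m$

$$R(m,n)\ge m^4\min\Big\{\frac{1-5\varepsilon}4,\ \frac{n\varepsilon^2}{128}\Big\}. \tag{10}$$

The same gap persists when $m$ is increased at fixed $R$, because the law of $(y,\xi^2,\dots,\xi^P)$ does not depend on $m$. The amplitude thus supports exponentially many patterns at every noise level.

Next take $\Psi=(\Psi_3,\Psi_4)$ for translations, and $v=m/2$. The second component ensures that $|\Psi(x)|^2\ge K_4(x,x)\ge1$ for every $x$. By Lemma 4, the correct cosine tends to $(m^3+m^4)/2$, while the others are at most $(v^3+v^4)/\sqrt2+o(1)<m^3/7$. With $\kappa=m^3/3$ we get, for every $m$,

$$R(m,n)\ge\min\{m^2/8,\ nm^6/288\}. \tag{11}$$

Finally take $\Psi=\Psi_p$ with $p>5a$ even. Again $K_p(x,x)\ge1$ for every $x$. For any admissible $G$ and $0<v<m$, Lemmas 4 and 5 give

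$$R_G(m,n)\ge\min\{I(v),\ n(m^p-v^p)^2/128\}. \tag{12}$$

For translations one may take $p=4$. In all three cases each pattern is stored once, and each neuron is the sign of a polynomial of fixed degree.

## 5. Results

We state the results for translations first.

**Theorem 1.** *For every $\varepsilon>0$ there are $m_0>0$ and $C$ such that, if $m<m_0$ and $C\le n\le[Cm^2\log(1/m)]^{-1}$, then*

$$(1-\varepsilon)\frac{m^4}4\le R(m,n)\le(1+\varepsilon)\frac{m^4}4.$$

*The lower bound is attained by a preprocessor that uses only the Fourier amplitude.*

**Theorem 2.** *There are constants $m_0>0$ and $C$ such that, for all $m<m_0$ and all $n>0$,*

$$C^{-1}F(m,n)\le R(m,n)\le C\,F(m,n)\log(1/m),$$

*where $F$ is given by the following table.*

| Neurons per pixel | $F(m,n)$ | Invariant giving the lower bound |
|---|---|---|
| $n\le1$ | $nm^4$ | amplitude |
| $1\le n\le m^{-2}$ | $m^4$ | amplitude |
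| $m^{-2}\le n\le m^{-4}$ | $nm^6$ | $(\Psi_3,\Psi_4)$ |
| $n\ge m^{-4}$ | $m^2$ | $(\Psi_3,\Psi_4)$ |

The next result includes rotations and scalings.

**Theorem 3.** *Let $G$ be admissible.*

*(i) For every $0<m<1$, $R_G(m,n)\to I(m)$ as $n\to\infty$.*

*(ii) If $G$ is transitive on pairs of pixels and $m\le1/2$, then $R_G(m,n)\le Cnm^6\log(1/m)$, with $C$ absolute.*

For an example of (ii), let $L\equiv3\pmod4$ be prime and identify the pixels with the field $\mathbb Z[\mathrm i]/(L)$. The invertible maps $z\mapsto\alpha z+\beta$ are the discrete translations, rotations and scalings, and they are transitive on pairs.

The lower bounds are (10)–(12), and part (i) of Theorem 3 follows from (1) and (12). It remains to prove the other upper bounds. Let $\Phi$ be any sequence of preprocessors that gives recognition with high probability at a rate $R>0$. We compare the distance from the stimulus to its own pattern with the distance to the nearest wrong one.

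**Normalization.** We use the reverse small-set expansion theorem[16]: if two sets of patterns have measure at least $\delta$, then $\xi^1$ lies in the first and $y$ in the second with probability at least $\delta^{2/(1-m)}$.

Let $\sigma$ be the smallest radius of a Euclidean ball containing $\Phi(x)$ for at least half of all patterns, and let $\Phi_0$ be its centre. With high probability some wrong code lies in this ball. In particular $\sigma>0$ for large $N$, since otherwise recognition would fail with probability at least $1/2-o(1)$.

Call $x$ *exceptional* if $|\Phi(x)-\Phi_0|>3\sigma$. If $\Phi(y)$ and a wrong code both lie in the ball and recognition succeeds, then $\xi^1$ is not exceptional. So the probability that $\Phi(y)$ is in the ball and $\xi^1$ is exceptional is $o(1)$. By the theorem just quoted, the exceptional patterns have measure $o(1)$.

Put $\varphi=(\Phi-\Phi_0)/\sigma$ on the other patterns and $\varphi=0$ on the exceptional ones. Then $\varphi$ is invariant and $|\varphi|\le3$. Also

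$$\mathbb E|\varphi-\mathbb E\varphi|^2\ge1/16, \tag{13}$$

since otherwise Chebyshev's inequality would give a ball of radius $\sigma/2$ and measure at least $3/4-o(1)$. Define

$$\Delta(x,x')=\min\big\{|\Phi(x)-\Phi(x')|^2/\sigma^2,\ 36\big\},\qquad\Omega=\tfrac12\,\mathbb E\min_{\mu>1}\Delta(\xi^\mu,y).$$

We have $\Delta(x,x')=|\varphi(x)-\varphi(x')|^2$ unless one of the two patterns is exceptional. Since recognition succeeds and $\Delta$ is bounded,

$$\Omega\ge\tfrac12\,\mathbb E|\varphi(\xi^1)-\varphi(y)|^2-o(1). \tag{14}$$

**Distance to the correct pattern.** Let $A(x)=\sum_sx_s$ be the activity, and write $\varphi=b+\psi$ with $b=\mathbb E[\varphi\mid A]$. Expand $\varphi$ in the monomials $\prod_{s\in Q}x_s$, with coefficients $\varphi_Q$. The function $b$ is the average of $\varphi$ over all pixel permutations, so its coefficients are the averages of the $\varphi_Q$ over sets of equal size. Thus $b$ and $\psi$ are orthogonal in each degree.

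By translation invariance, $\psi$ has no terms of degree zero or one. Put

$$V=\mathbb E|b-\mathbb Eb|^2,\qquad W=\mathbb E|\psi|^2,\qquad W_2=\sum_t|\mathbb E\,\psi c_t|^2,$$

so that $W_2$ is the weight of $\psi$ in degree two. The noise multiplies a monomial by $m^{|Q|}$ on average. Therefore

$$\begin{aligned}\tfrac12\,\mathbb E|\varphi(\xi^1)-\varphi(y)|^2&=\sum_Q(1-m^{|Q|})|\varphi_Q|^2\\&\ge(1-m)V+W-m^2W_2-m^3(W-W_2).\end{aligned} \tag{15}$$

By (13), $V+W\ge1/16$.

The same calculation for $\Phi/\sqrt{N'}$ bounds the curve of final against initial overlap, measured in fig. 2 of ref. 4. For every translation invariant preprocessor and every $N$,

$$\mathbb E\,m_f(\xi^1,y)\le B+(1-B)m^2,$$

where $B$ is the mean final overlap of two patterns drawn independently given a common activity.

**Distance to the wrong patterns.** We bound $\Omega$ from above in two ways. The first uses only the number of neurons.

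**Lemma 6.** *There is an absolute constant $C_0$ such that, if $0<\lambda\le1/2$ and $R>C_0n\lambda^2\log(1/\lambda)$, then $\Omega\le(1-\lambda)W+o(1)$.*

*Proof.* By the Kabatiansky–Levenshtein bound[17], a set of unit vectors in dimension $d$ with all mutual inner products below $\lambda$ has at most $\exp[(C_0\lambda^2\log(1/\lambda)+o(1))d]$ elements.

The $P$ patterns $y,\xi^2,\dots,\xi^P$ are independent and uniform. Sort them into $O(N^2)$ classes according to $A$ and $\lfloor N|\psi|\rfloor$. Within each class, repeatedly remove a pair with $\psi\cdot\psi'\ge\lambda|\psi||\psi'|$. The bound just quoted shows that only $o(P)$ patterns remain unpaired.

The members of a pair have the same $b$, so

$$|\varphi-\varphi'|^2\le(1-\lambda)(|\psi|^2+|\psi'|^2)+N^{-2}.$$

The expected number of exceptional patterns is $o(P)$. The average over the $P$ patterns of the value of $\Delta$ to the nearest other pattern therefore has expectation at most $2(1-\lambda)W+o(1)$. By exchangeability this expectation equals $2\Omega$. ∎

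The second bound holds for any number of neurons. Some wrong patterns imitate the amplitude of the stimulus, and this affects every invariant through its terms of degree two.

**Lemma 7.** *Fix $0<\varepsilon\le1/10$, let $m$ be small enough, and put $\rho=(1+\varepsilon)m^2$. If $R>(1+2\varepsilon)\rho^2/4$, then $\Omega\le W-\rho W_2+o(1)$.*

*Proof.* From a uniform pattern $x_0$ form the observation $Y=(A(x_0),z)$, where

$$z=\sqrt\rho\,c(x_0)+\sqrt{1-\rho}\,w$$

and $w$ is an independent standard Gaussian vector. Let $\nu$ be the law of two patterns $x,y$ drawn independently from the posterior given $Y$. Both marginals of $\nu$ are uniform.

The coordinates $z_t$ are orthonormal random variables, and $\mathbb E\,\psi(x_0)z_t=\sqrt\rho\,\mathbb E\,\psi c_t$. Bessel's inequality gives

$$\tfrac12\,\mathbb E_\nu|\varphi(x)-\varphi(y)|^2=W-\mathbb E\big|\mathbb E[\psi\mid Y]\big|^2\le W-\rho W_2. \tag{16}$$

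We next show that $\nu$ is not too far from the product measure. Its density with respect to that measure is

$$\int\frac{\pi(Y|x)\,\pi(Y|y)}{\pi(Y)}\,dY,$$

where $\pi$ denotes the density of the observation. Let $\pi_0$ be the density under which $A$ is uniform on its $N+1$ values and $z$ is an independent standard Gaussian. Discard the observations with $\pi(Y)<\pi_0(Y)/N$. This removes mass at most $1/N$. Gaussian integration bounds the remaining density by $N(N+1)\mathcal M(x,y)$, where $\mathcal M$ is the Mehler kernel,

$$\log\mathcal M=-\frac D2\log(1-\rho^2)+\frac{2\rho\,c(x)\cdot c(y)-\rho^2\big(|c(x)|^2+|c(y)|^2\big)}{2(1-\rho^2)}.$$

Discard also the pairs with an irregular member, which have mass $o(1)$. On regular pairs, (4) and (5) give

$$\log\mathcal M=\tfrac12\rho\,x^TJ_yx-\tfrac14\rho^2N+O(m^5N).$$

Apply (6) with $\theta=(1+\varepsilon)\rho$. Under the product measure,

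$$\mathbb E\big[\mathcal M^{1+\varepsilon};\ x,y\text{ regular}\big]\le\exp\Big[\big(\varepsilon+\varepsilon^2+O(\sqrt m)\big)\rho^2N/4\Big].$$

Put $R'=(1+2\varepsilon)\rho^2/4$. The remaining mass on the event $\mathcal M>e^{R'N}$ is at most $N(N+1)e^{-\varepsilon R'N}$ times the last expression. This equals

$$N(N+1)\exp\big[-(\varepsilon^2-O(\sqrt m))\rho^2N/4\big],$$

which is $o(1)$ for small $m$. So, apart from mass $o(1)$, the measure $\nu$ has density at most $N(N+1)e^{R'N}$.

Now draw $(x,y)$ from $\nu$, independently of $\xi^2,\dots,\xi^P$. Consider the event

$$\Delta(x,y)<\min_{\mu>1}\Delta(\xi^\mu,y).$$

If $x$ were independent of $y$, its probability would be at most $1/P$ by symmetry. Under $\nu$ it is therefore at most $o(1)+N(N+1)e^{R'N}/P=o(1)$. Hence $2\Omega\le\mathbb E_\nu\Delta+o(1)$, and (16) completes the proof. ∎

**Completion of the proofs.** Let $m\le1/2$, and suppose that the hypothesis of Lemma 6 holds with $\lambda=2m^2$. Together with (14) and (15), the lemma gives $(1-m)V+m^2W\le o(1)$. This contradicts $V+W\ge1/16$. Thus

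$$R(m,n)\le Cnm^4\log(1/m). \tag{17}$$

Next suppose that the hypotheses of both lemmas hold, with $\lambda=2(1+\varepsilon)m^3/\varepsilon$. Average the bounds of Lemmas 7 and 6 with weights $1/(1+\varepsilon)$ and $\varepsilon/(1+\varepsilon)$. This gives

$$\Omega\le W-m^2W_2-2m^3W+o(1).$$

Equations (14) and (15) then yield $(1-m)V+m^3W\le o(1)$, again a contradiction. Since $(1+2\varepsilon)(1+\varepsilon)^2\le1+5\varepsilon$, we obtain for small $m$

$$R(m,n)\le\max\Big\{(1+5\varepsilon)\frac{m^4}4,\ C_\varepsilon\,nm^6\log(1/m)\Big\}. \tag{18}$$

Equations (10) and (18) prove Theorem 1, after renaming $\varepsilon$. With $\varepsilon=1/10$, equations (1), (10), (11), (17) and (18) prove Theorem 2.

Finally, if $G$ is transitive on pairs, all $\varphi_Q$ with $|Q|=2$ are equal, so $W_2=0$. Lemma 6 with $\lambda=2m^3$ gives the same contradiction, and this proves Theorem 3(ii). ∎

## 6. Conclusions

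At strong noise, the best translation invariant preprocessor of moderate size keeps only a fraction $m^2/2$ of the Shannon rate, to leading order. The Fourier amplitude already attains this fraction, so replacing it by another invariant cannot improve the leading term. Adding neurons does not help either, until their number per pixel approaches $m^{-2}$. At fixed size, adding rotations and scalings as in Theorem 3(ii) lowers the rate from order $m^4$ to at most order $m^6\log(1/m)$. These statements are rigorous counterparts of the observations of ref. 4, valid for all preprocessors.

The loss can nevertheless be removed at linear size. Up to a logarithm, $m^{-4}$ neurons per pixel are necessary and sufficient to restore the order of the Shannon rate under translations. With a large enough constant number of neurons per pixel, the network (2) comes arbitrarily close to that rate at any noise level.

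Our results concern independent random patterns in the limit of large $N$, and Theorems 1 and 2 concern small $m$. They do not predict retrieval curves at $N=256$. The upper bounds apply to networks that select the nearest stored code, and their proofs also cover real-valued codes compared in Euclidean distance. The logarithm in Theorem 2 comes from the bound on spherical codes, and we do not know whether it can be removed.
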